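\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Action-angle variables on singular Dirac manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

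\begin{abstract}
We give an action-angle normal form near a Liouville torus of an integrable Hamiltonian system on an arbitrary Dirac manifold. We show that the Liouville torus action need not be Hamiltonian, which answers a question of Zung, and we identify the obstruction. We then find the optimal form of each of the two regularity hypotheses under which action variables were known to exist. In particular, an analytic system with $p$-dimensional tori has action variables if the kernel of the presymplectic forms along the tori jumps only in complex codimension greater than $p$, and this bound is sharp for every $p$.
\end{abstract}


\maketitle

\section{Introduction}

Near a compact regular level set, an integrable system is a family of linear flows on tori, and these tori are the orbits of a free torus action, the Liouville action. On a symplectic manifold this action is Hamiltonian, and the components of its momentum map are the action variables. This is the core of the Arnold--Liouville--Mineur theorem \cite{Mineur} and of its noncommutative versions \cite{Nekhoroshev,MF}. Laurent-Gengoux, Miranda and Vanhaecke \cite{LMV} extended the theorem to Poisson manifolds. There are also versions for $b$-symplectic and folded symplectic manifolds \cite{KMS,CM}, and a global theory \cite{FLV}.

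Dirac manifolds were treated by Zung \cite{Zung2012,Zung2018}. He proved that the Liouville action near a torus $N$ is Hamiltonian if one of the following conditions holds near $N$ (\cite[Theorem 4.3]{Zung2012}, see also \cite[Theorem 5.14]{Zung2018}):
\begin{itemize}
\item[(I)] the intersection $K$ of the tangent space of the Liouville tori with the kernel of the presymplectic forms has constant dimension;
\item[(II)] the characteristic foliation is regular.
\end{itemize}
For regular Dirac structures satisfying (I) he deduced action-angle coordinates. He left open whether the action is still Hamiltonian when both conditions fail. As far as we know, the question has not been answered since.

The purpose of this paper is to settle the singular case. The answer to the question is negative: there is an analytic counterexample in dimension 4 and a smooth one in dimension 3, and both dimensions are minimal. What holds without any hypothesis is a normal form in which the differentials of the actions are corrected by 1-forms on a transversal (Theorem \ref{thm:AA}). These forms define classes in a group $\cH(\Pi)$ attached to the transverse Poisson structure $\Pi$, and action variables exist if and only if the classes vanish (Theorem \ref{thm:obstruction}).

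We then determine exactly how far each of the two conditions can be weakened. The optimal form of (II) is $\cH(\Pi)=0$, because every class comes from an integrable system (Theorem \ref{thm:optimalII}). It holds, for instance, when the open leaves are dense, and for analytic Dirac structures with semisimple transverse isotropy. The optimal form of (I) depends on the category. For smooth systems, no weaker condition on $K$ suffices. For analytic systems, it is enough that the complexification of $K$ agree with a vector bundle outside a set of codimension two, however singular the Dirac structure may be (Theorem \ref{thm:analytic}), and no weaker condition on this complexification suffices (Theorem \ref{thm:optimalI}). As a consequence, (I) may fail on any set of complex codimension $p+1$, where $p=\dim N$, or of codimension $2$ if $K$ is generically zero. Both numbers are sharp (Corollary \ref{cor:codim}).

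We follow the torus action approach of \cite{Zung2012}, and combine it with the local splitting theorem for Dirac structures \cite{Blohmann,BLM}. In the analytic case the actions are obtained as convergent series, by a repeated division in the spirit of the Godbillon--Vey algorithm used by Malgrange \cite{Malgrange1,Malgrange2}.

The paper is organized as follows. Section 2 collects the facts on Dirac structures that we need. Section 3 describes a Dirac structure near a Liouville torus by means of action 1-forms. Section 4 contains the normal form, the obstruction, the counterexamples and the optimal form of (II). It ends with a canonical form for regular Dirac structures which does not require (I) (Theorem \ref{thm:regular}). Section 5 is devoted to condition (I).

\section{Dirac manifolds and leafwise exact forms}

We work in the smooth or in the real analytic category. A statement which names no category holds in both. In the analytic category, all data and all constructed objects are analytic.

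A {\bf Dirac structure} on $M$ is a maximal isotropic subbundle $\cD\subset TM\oplus T^*M$ whose sections are closed under the bracket
\begin{equation}\label{eqn:bracket}
[(X,\alpha),(Y,\gamma)]=([X,Y],\ \cL_X\gamma-i_Yd\alpha),
\end{equation}
see \cite{Courant,Bursztyn}. Its projection $\cC\subset TM$ is tangent to a singular foliation by presymplectic leaves $(S,\omega_S)$. Our sign convention is that $(X,\alpha)\in\cD$ if and only if $X\in TS$ and $\alpha|_{TS}=i_X\omega_S$. A vector field $X$ is {\bf Hamiltonian}, with Hamiltonian function $H$, if $(X,dH)\in\Gamma(\cD)$. Its flow then preserves $\cD$. We identify a Poisson structure with its graph.

\begin{defn}
For differential forms on $(M,\cD)$, we write $\alpha\equiv\gamma$ if $\alpha$ and $\gamma$ have the same pull-back to every leaf. A 1-form $\beta$ is {\bf leafwise closed} if $d\beta\equiv0$. It is {\bf leafwise exact} if $\beta\equiv dA$ for some function $A$ on $M$.
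\end{defn}

Note that $\alpha\equiv0$ implies $d\alpha\equiv0$, and that for a 1-form it means $(0,\alpha)\in\Gamma(\cD)$. We will use three standard operations.

a) For a 2-form $\sigma$, put $\cD^\sigma=\{(X,\alpha+i_X\sigma)\mid(X,\alpha)\in\cD\}$. This subbundle depends only on the pull-backs of $\sigma$ to the leaves. The Courant tensors of $\cD^\sigma$ and $\cD$ differ by the restriction of $d\sigma$ to $\cC$. So $\cD^\sigma$ is a Dirac structure if $d\sigma\equiv0$. It has the same leaves as $\cD$, with the forms $\omega_S+\sigma|_S$.

b) A submanifold $Z$ transverse to the leaves inherits a Dirac structure $\cD_Z$, obtained by intersecting the leaves with $Z$ and restricting their forms.

c) If $\pi:Q\times B\to B$ is a projection, a Dirac structure $\cD_0$ on $B$ pulls back to $\pi^!\cD_0=\{(X,\pi^*\alpha)\mid(\pi_*X,\alpha)\in\cD_0\}$. Conversely, if $Q$ is connected and $\cD$ contains $TQ\oplus0$, then $\cD$ is the pull-back of the structure it induces on any slice $\{q\}\times B$.

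A {\bf transversal} at $x_0$ is a germ of submanifold $Z$ with $T_{x_0}Z\oplus\cC_{x_0}=T_{x_0}M$. In this case $\cD_Z$ is a Poisson structure $\Pi$ which vanishes at $x_0$, called the {\bf transverse Poisson structure}. Up to isomorphism it depends only on the leaf of $x_0$ \cite{DW}.

\begin{defn}
For a germ of Poisson structure $\Pi$, we denote by $\cH(\Pi)$ the space of germs of leafwise closed 1-forms modulo germs of leafwise exact 1-forms.
\end{defn}

The map $\eta\mapsto\Pi^\sharp\eta=i_\eta\Pi$ embeds $\cH(\Pi)$ in the first Poisson cohomology of the germ. Classes of this tangential kind are familiar from computations of Poisson cohomology \cite{Gammella,MZ,HZ}.

Part i) of the next lemma is the splitting theorem of Blohmann \cite{Blohmann}, see also \cite{BLM}. We include a proof which works in both categories.

\begin{lem}\label{lem:splitting}
Let $Z$ be a transversal at $x_0$, with Poisson structure $\Pi$.

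i) Near $x_0$ there are coordinates $(u,z)$ with $Z=\{u=0\}$, and a closed 2-form $\mu$, such that $\cD=(\pr^!\Pi)^\mu$, where $\pr(u,z)=z$.

ii) If $\beta$ is leafwise closed and $\eta$ is its pull-back to $Z$, then $\beta\equiv dA+\pr^*\eta$ near $x_0$ for some function $A$. In particular, $\beta$ is leafwise exact near $x_0$ if and only if $[\eta]=0$ in $\cH(\Pi)$.
\end{lem}

\begin{proof}
i) We use induction on $\dim\cC_{x_0}$, the case of dimension $0$ being trivial. Take a section $(Y,\alpha)$ of $\cD$ with $Y(x_0)\neq0$, and a hypersurface $M'\supset Z$ transverse to $Y$. Choose coordinates $(u_1,w)$ with $Y=\partial_{u_1}$ and $M'=\{u_1=0\}$. Since $\alpha(Y)=0$, we have $\alpha=\sum\alpha_idw_i$. The closed form
$$\mu_1=d\Big(\sum_i\Big(\int_0^{u_1}\alpha_i(t,w)\,dt\Big)dw_i\Big)$$
satisfies $i_Y\mu_1=\alpha$ and pulls back to zero on $M'$. Thus $\cD^{-\mu_1}$ contains $(Y,0)$, and it is the pull-back of $\cD_{M'}$. Apply the induction hypothesis to $\cD_{M'}$.

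ii) The homotopy $(u,z)\mapsto(tu,z)$ moves each point inside its leaf. In the homotopy formula for $\beta-\pr^*\eta$, the term involving $d\beta$ therefore vanishes on the leaves. The other term is $dA$, with $A(u,z)=\int_0^1\sum_iu_i\,\beta_{(tu,z)}(\partial_{u_i})\,dt$.
\end{proof}

\section{Liouville torus actions}

An {\bf integrable Hamiltonian system} of type $(p,q)$ on a Dirac manifold of dimension $p+q$ consists of commuting Hamiltonian vector fields $X_1,\dots,X_p$, with Hamiltonian functions $H_1,\dots,H_p$, and of common first integrals $F_1,\dots,F_q$. The $X_i$, and likewise the $dF_j$, are required to be independent almost everywhere. A {\bf Liouville torus} is a compact connected component $N$ of a level set of $(F_1,\dots,F_q)$ along which this independence holds at every point.

By Liouville's theorem \cite[Theorem 3.1]{Zung2012}, $N$ has a neighborhood $\cU(N)\cong\bbT^p\times B$, where $B$ is a $q$-ball, with coordinates $(\theta,w)$ in which
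\begin{equation}\label{eqn:Liouville}
F_j=F_j(w),\qquad X_i=\sum_ja_{ij}(w)\,\partial_{\theta_j},
\end{equation}
and the matrix $a=(a_{ij})$ is invertible. The fields $\partial_{\theta_j}$ generate the {\bf Liouville action}. Any section of the projection $\pi:\cU(N)\to B$ can be taken as $\{\theta=0\}$, and we identify it with $B$. We shrink $\cU(N)$ whenever needed. The action is {\bf Hamiltonian} if every $\partial_{\theta_j}$ is a Hamiltonian vector field near $N$. Hamiltonian functions of the $\partial_{\theta_j}$ are called {\bf action variables}.

Let $b=a^{-1}$. We define the {\bf action 1-forms} $\beta_j$ and a 2-form $\sigma$ by
\begin{equation}\label{eqn:beta}
\beta_j=\sum_ib_{ji}\,dH_i,\qquad\sigma=\sum_jd\theta_j\wedge\beta_j .
\end{equation}
Then $(\partial_{\theta_j},\beta_j)\in\Gamma(\cD)$. So $\partial_{\theta_j}$ is Hamiltonian if and only if $\beta_j$ is leafwise exact.

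Parts i) and ii) of the following proposition, and the leafwise closedness of the $\beta_j$, are in \cite{Zung2012}. We give short direct proofs.

\begin{prop}\label{prop:structure}
i) The Liouville action preserves $\cD$.

ii) The functions $H_i$ depend only on $w$.

iii) The forms $\beta_j$ are leafwise closed, and $\cD=(\pi^!\cD_B)^\sigma$.
\end{prop}

\begin{proof}
i) Trivialize $TM\oplus T^*M$ by the coordinates. The joint flow $(\theta,w)\mapsto(\theta+t\,a(w),w)$, $t\in\bbR^p$, preserves $\cD$. Its differential is $1+\nu_t$, where $\nu_t=\sum t_i\,da_{ij}\otimes\partial_{\theta_j}$ has square zero. So it acts on $TM\oplus T^*M$ by $1+n_t$, where $n_t=\nu_t\oplus(-\nu_t^*)$ is linear in $t$. If $t\,a(w)\in\bbZ^p$, the flow fixes $(\theta,w)$, hence $n_t\cD_{(\theta,w)}\subset\cD_{(\theta,w)}$. These values of $t$ span $\bbR^p$, so the inclusion holds for all $t$. Therefore
$$\cD_{(\theta+ta(w),w)}=(1+n_t)\cD_{(\theta,w)}=\cD_{(\theta,w)} .$$

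ii) The bracket of $(X_i,dH_i)$ and $(X_j,dH_j)$ is $(0,d(X_iH_j))$. Hence $X_iH_j$ is constant on the leaves, and so on each torus. It vanishes at a maximum of $H_j$ on that torus.

iii) Let $(Y,\gamma)\in\Gamma(\cD)$. By i) and \eqref{eqn:bracket},
$$(0,i_Yd\beta_j)=\cL_{\partial_{\theta_j}}(Y,\gamma)-[(\partial_{\theta_j},\beta_j),(Y,\gamma)]\in\Gamma(\cD).$$
Thus $d\beta_j\equiv0$ and $d\sigma\equiv0$. By ii), $i_{\partial_{\theta_j}}\sigma=\beta_j$, so the Dirac structure $\cD^{-\sigma}$ contains every $(\partial_{\theta_j},0)$. Since $\sigma$ pulls back to zero on $B$, we get $\cD^{-\sigma}=\pi^!\cD_B$.
\end{proof}

The converse is the source of all our examples.

\begin{prop}\label{prop:construction}
Let $\cD_0$ be a Dirac structure on a ball $B$. Let $H_1,\dots,H_p$ be functions and $b$ an invertible matrix of functions on $B$, such that the forms $\beta_j$ of \eqref{eqn:beta} are leafwise closed. Then $\cD=(\pi^!\cD_0)^\sigma$ is a Dirac structure on $\bbT^p\times B$. The fields $X_i=\sum_j(b^{-1})_{ij}\partial_{\theta_j}$ and the coordinates on $B$ form an integrable Hamiltonian system on it, with Hamiltonian functions $H_i$ and action 1-forms $\beta_j$.
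\end{prop}

\begin{proof}
We have $d\sigma=-\sum d\theta_j\wedge d\beta_j\equiv0$ and $(\partial_{\theta_j},\beta_j)\in\Gamma(\cD)$. It follows that $(X_i,dH_i)\in\Gamma(\cD)$.
\end{proof}

\section{Action-angle variables}

\subsection{The normal form and the obstruction}

\begin{thm}[Action-angle normal form]\label{thm:AA}
Let $N$ be a Liouville torus of an integrable Hamiltonian system on an arbitrary Dirac manifold. Let $(Z,\Pi)$ be a transversal at a point $x_0\in N$, and let $\eta_j$ be the pull-back of $\beta_j$ to $Z$. Then there are coordinates $(\theta,u,z)$ on
$$\cU(N)\cong\bbT^p\times B'\times Z,\qquad B'\text{ a ball},$$
in which \eqref{eqn:Liouville} holds with $w=(u,z)$, and there are functions $A_j(u,z)$ and a closed 2-form $\mu$ on $B'\times Z$, with the following properties. The leaves of $\cD$ in $\cU(N)$ are the products $S=\bbT^p\times B'\times\Lambda$, where $(\Lambda,\omega_\Lambda)$ is a symplectic leaf of $\Pi$, and
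\begin{equation}\label{eqn:AA}
\omega_S=\Big(\sum_{j=1}^pd\theta_j\wedge(dA_j+\eta_j)+\mu\Big)\Big|_S+\omega_\Lambda .
\end{equation}
\end{thm}

\begin{proof}
Since $T_{x_0}N\subset\cC_{x_0}$, we can choose the section $B=\{\theta=0\}$ to contain $Z$. Then $Z$ is also a transversal for $\cD_B$. Lemma \ref{lem:splitting}, applied on $B$, gives $\cD_B=(\pr^!\Pi)^\mu$ and $\beta_j\equiv dA_j+\eta_j$. Substitute these in Proposition \ref{prop:structure} iii).
\end{proof}

\begin{thm}[Existence of action variables]\label{thm:obstruction}
In the situation of Theorem \ref{thm:AA}, the following conditions are equivalent:

i) the Liouville action is Hamiltonian near $N$;

ii) the forms $\beta_1,\dots,\beta_p$ are leafwise exact near the point $x_0$;

iii) $[\eta_1]=\dots=[\eta_p]=0$ in $\cH(\Pi)$.

When they hold, the $A_j$ can be chosen so that \eqref{eqn:AA} is valid without the terms $\eta_j$, and they are then action variables.
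\end{thm}

\begin{proof}
Clearly i) implies ii), and ii) implies iii) by restriction to $Z$. If $\eta_j\equiv dA_j'$ on $Z$, then $\beta_j\equiv d(A_j+A_j')$ on $\cU(N)$. This gives i) and the last assertion.
\end{proof}

\begin{remark}\label{rem:old}
Under (I) or (II), the forms $\eta_j$ themselves can be made to vanish on the leaves. Under (II) we have $\Pi=0$. Under (I), the restrictions of the $dH_i$ to $\cC$ have constant rank $k$, and we may assume that $dH_1,\dots,dH_k$ span them. A level set of $(H_1,\dots,H_k)$ then contains a transversal, and $\eta_j\equiv0$ on it.
\end{remark}

\begin{cor}
Let $M'$ be the union of all Liouville tori. The tori near which the action is not Hamiltonian form a closed subset of $M'$, which is a union of leaves of $\cD|_{M'}$. In particular, it suffices to check (I) near one torus of each such leaf.
\end{cor}

\begin{proof}
The complement is open by definition. In Theorem \ref{thm:AA}, the transversals $\{\theta=0,u=u_0\}$ all carry the same foliation and the same classes $[\eta_j]$. So the property is locally constant along the leaves.
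\end{proof}

\subsection{Systems without action variables}

\begin{example}\label{ex:main}
On $\{(x,y,t)\in\bbR^3\mid|x|<1\}$, let
$$V=x\partial_y-y\partial_x,\qquad\Pi=V\wedge\partial_t,\qquad H=y,\qquad\beta=(1+x)\,dy .$$
The leaves of $\Pi$ are the points of the $t$-axis and the components of the cylinders around it. The form $d\beta=dx\wedge dy$ vanishes on them. Proposition \ref{prop:construction} gives the Dirac structure with the polynomial frame
$$(\partial_\theta,\,(1+x)dy),\quad(-y\partial_t,\,dx),\quad(x\partial_t,\,dy),\quad(-V,\,dt+x(1+x)d\theta).$$
The vector field $X=(1+x)^{-1}\partial_\theta$ has Hamiltonian function $y$ and first integrals $x,y,t$, and $N=\bbT^1\times\{0\}$ is a Liouville torus. Each small circle $\{\theta=t=0,\ x^2+y^2=\varepsilon^2\}$ lies in a leaf, and the integral of $\beta$ over it is the area of the disk that it bounds. Hence $\partial_\theta$ is not Hamiltonian in any neighborhood of $N$.
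\end{example}

\begin{example}
Periods are not the only obstruction. Replace $V$ by $x\partial_x-y\partial_y$ in Example \ref{ex:main}. The leaves of $\Pi$ in a cube are now contractible, so $\partial_\theta$ is Hamiltonian on each leaf separately. But an action variable would satisfy $V(A)=-y-xy$. This is impossible, since the Taylor series of $V(A)$ has no term in $xy$.
\end{example}

\begin{example}\label{ex:smooth}
Let $\Delta_n\subset\bbR^2\setminus\{0\}$ be disjoint closed disks converging to $0$. Choose smooth functions $f$ and $g\geq0$ such that the zero set of $f$ is $\{0\}\cup\bigcup\Delta_n$, and $g$ is positive exactly in the interiors of the disks. Put
$$\Pi=f\,\partial_x\wedge\partial_y,\qquad H=y,\qquad\beta=\Big(1+\int_0^xg(x',y)\,dx'\Big)dy .$$
Then $d\beta=g\,dx\wedge dy\equiv0$. A circle slightly larger than $\partial\Delta_n$ lies in a leaf, and the integral of $\beta$ over it is positive. We obtain a smooth system without action variables in dimension 3.
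\end{example}

\subsection{The optimal condition on the characteristic foliation}

\begin{thm}[Optimal form of (II)]\label{thm:optimalII}
Let $\Pi$ be a germ of Poisson structure on $(\bbR^c,0)$, $c\geq1$, which vanishes at $0$. The Liouville action is Hamiltonian near every Liouville torus with transverse structure $\Pi$, for every integrable Hamiltonian system, if and only if $\cH(\Pi)=0$.

More precisely, any $c$ elements of $\cH(\Pi)$ are the classes $[\eta_1],\dots,[\eta_c]$ of a system of type $(c,c)$ in which $F_i=H_i$ and every torus is maximal isotropic in its leaf.
\end{thm}

\begin{proof}
By Theorem \ref{thm:obstruction} it is enough to prove the second assertion. Choose representatives $\gamma_j$ of the given classes. After subtracting forms with constant coefficients, we may assume that $\gamma_j(0)=0$. The leafwise closed forms $\beta_j=dz_j+\gamma_j$ are then a coframe near $0$. Apply Proposition \ref{prop:construction} with $\cD_0=\Pi$ and $H_i=z_i$. The submanifold $\{\theta=0\}$ is a transversal with Poisson structure $\Pi$, and $[\beta_j]=[\gamma_j]$. The $\omega_S$-orthogonal of a torus is the common kernel of the $\beta_j$, which is the tangent space of that torus.
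\end{proof}

So actions can fail to exist even for systems of the classical shape, given by $c$ independent commuting functions on a manifold of dimension $2c$. On the other hand, known results give the vanishing of $\cH(\Pi)$ in many singular cases.

\begin{prop}\label{prop:vanishing}
We have $\cH(\Pi)=0$, and hence action variables, in each of the following cases.

i) The distribution $\cC$ of $\Pi$ coincides on a dense set with the tangent distribution of a regular foliation (the almost regular case of \cite{AZ}). This includes the case where the open leaves are dense.

ii) $\Pi$ is analytic of generic corank $s$, and its kernel contains analytic 1-forms $\alpha_1,\dots,\alpha_s$ such that the complex zero set of $\alpha_1\wedge\dots\wedge\alpha_s$ has codimension at least $3$.

iii) The Lie algebra given by the linear part of $\Pi$ at its zero is semisimple (analytic category), or compact semisimple (smooth category).
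\end{prop}

\begin{proof}
Let $\eta$ be leafwise closed.

i) By continuity, the tangent distribution of the regular foliation contains $\cC$, and $d\eta$ vanishes on it. Apply the Poincar\'e lemma with parameters.

ii) Malgrange's theorem \cite{Malgrange2} concerns germs of holomorphic 1-forms $\gamma_0,\dots,\gamma_s$ which satisfy $d\gamma_i\wedge\gamma_0\wedge\dots\wedge\gamma_s=0$ and whose wedge product vanishes only in codimension at least $3$. It says that the module they generate is generated by $s+1$ exact forms. Apply it on $\bbC^c\times\bbC$ to $dt-\eta,\alpha_1,\dots,\alpha_s$. One of the exact generators is
$$df=g_0(dt-\eta)+\sum g_i\alpha_i\quad\text{with }g_0(0)\neq0 .$$
Solve $f(z,A(z))=f(0)$ for $A$. Then $dA-\eta$ is a combination of the $\alpha_i$, so $d(\mathrm{Re}\,A)\equiv\eta$ on $\bbR^c$.

iii) By Conn's theorems \cite{Conn1,Conn2}, $\Pi$ is isomorphic to its linear part. In the analytic case, the differentials of the basic invariant polynomials are independent at all regular elements \cite{Kostant}. The other elements have codimension $3$, so ii) applies. In the smooth case, the leaves are the coadjoint orbits of a compact connected group $G$, and they are simply connected. Take $A(z)=\int_G(\int_{gz}^z\eta)\,dg$, where the inner integral is along the orbit.
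\end{proof}

Case i) applies whenever the leaf of $N$ has codimension $c\leq1$, since then $\Pi=0$. It also applies if $c=2$ and $\Pi$ is analytic. As $\dim M\geq c+1$, Examples \ref{ex:main} and \ref{ex:smooth} have the smallest possible dimensions.

\subsection{Regular Dirac structures}

In the regular case, the form $\mu$ in \eqref{eqn:AA} can be normalized too. The next theorem removes hypothesis (I) from \cite[Theorem 4.9]{Zung2012}. It also replaces the undetermined term $\sum f_{ij}dz_i\wedge dz_j$ of that theorem by a Darboux form.

\begin{thm}[Canonical action-angle variables]\label{thm:regular}
Assume that near $N$ the leaves have constant codimension $s$, and that the forms $\omega_S$ have constant rank $2m$ and corank $r$. Let $k=p-\dim(T_{x_0}N\cap\ker\omega_S)$. Then \eqref{eqn:Liouville} holds in coordinates
$$(\theta_1,\dots,\theta_p,\ I_1,\dots,I_k,\ x_1,y_1,\dots,x_{m-k},y_{m-k},\ v_1,\dots,v_{r-p+k},\ z_1,\dots,z_s)$$
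on $\cU(N)$ in which the leaves are $\{z=\mathrm{const}\}$ and
\begin{equation}\label{eqn:regular}
\omega_S=\Big(\sum_{j\leq k}d\theta_j\wedge dI_j+\sum_{j>k}d\theta_j\wedge dA_j+\sum_idx_i\wedge dy_i\Big)\Big|_S .
\end{equation}
The functions $A_j$, $j>k$, depend only on $(I,x,y,z)$, and they commute for the canonical Poisson bracket in $(x,y)$. If (I) holds, they depend only on $(I,z)$.
\end{thm}

\begin{proof}
Here $\Pi=0$, so $\omega_S=(\sum d\theta_j\wedge dA_j+\mu)|_S$. The restrictions of the $dA_j$ to $\cC_{x_0}$ have rank $k$. After renumbering, we may take $I_j=A_j$, $j\leq k$, as part of the coordinates $u$.

Let $\omega'$ be the restriction of $\omega_S$ to the level sets of $(I,z)$. Their tangent spaces are the $\omega_S$-orthogonal of the span of $\partial_{\theta_1},\dots,\partial_{\theta_k}$. This span is isotropic and meets $\ker\omega_S$ trivially, so $\omega'$ has constant rank $2(m-k)$. Let $\mu'$ be the restriction of $\mu$ to the level sets of $(I,z)$ in $B$. It is a restriction of $\omega'$, so its rank is at most $2(m-k)$. At $x_0$ all the $dA_j$ vanish on the level set, and equality holds. Hence $\mu'$ has constant rank near $x_0$.

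Darboux's theorem with parameters gives coordinates $(I,x,y,v,z)$ on $B$ with $\mu'=\sum dx_i\wedge dy_i$. A primitive of $\mu-\sum dx_i\wedge dy_i$ is closed on the level sets of $(I,z)$, so it has the form $dh+\sum g_jdI_j+\sum g_l'dz_l$. Replacing $\theta_j$ by $\theta_j+g_j$ for $j\leq k$ gives \eqref{eqn:regular}.

The form $\omega'$ is nondegenerate on the space $E$ spanned by the $\partial_{x_i}$ and $\partial_{y_i}$. Since $\dim E$ is the rank of $\omega'$, it vanishes on the orthogonal of $E$. This orthogonal contains the $\partial_{v_l}$ and the vectors $\partial_{\theta_j}-Y_j$, where $Y_j\in E$ is the Hamiltonian vector field of $A_j$ in the variables $(x,y)$. Pairing these vectors gives $\partial_{v_l}A_j=0$ and $Y_j(A_i)=0$. Finally, under (I) the $dA_j|_\cC$ have rank $k$ everywhere, so they are combinations of the $dI_j|_\cC$.
\end{proof}

\section{The optimal condition on the kernels}

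The vector fields $X_i$ identify the tangent spaces of the tori with $\bbR^p$. The intersection which appears in (I) then becomes the {\bf kernel field}
$$K=\Big\{\xi\in\bbR^p\ \Big|\ \sum\xi_i\,dH_i|_\cC=0\Big\},$$
which is constant along each torus. Let $Y_1,\dots,Y_n$ be the vector parts of a frame of $\cD$ near $x_0\in N$. Then $K$ is the kernel of the matrix $(Y_lH_i)$. For an analytic system, this matrix extends to a complex neighborhood of $x_0$. Its kernel there does not depend on the frame, and we denote it by $K^\bbC$.

\begin{defn}
A germ of a field of subspaces of $\bbC^p$ is {\bf regular up to codimension two} if it coincides with a holomorphic subbundle of the trivial bundle outside an analytic set of codimension at least $2$.
\end{defn}

\subsection{Analytic systems}

\begin{thm}[Actions for analytic systems]\label{thm:analytic}
Let $N$ be a Liouville torus of an analytic integrable Hamiltonian system on an arbitrary analytic Dirac manifold. If $K^\bbC$ is regular up to codimension two at a point of $N$, then the Liouville action is Hamiltonian near $N$, with analytic action variables.
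\end{thm}

\begin{proof}
Let $\beta$ be one of the action 1-forms. By Theorem \ref{thm:obstruction}, it is enough to show that $\beta$ is leafwise exact near the given point $x_0$. We work in a complex polydisk $U$ centered at $x_0=0$, and normalize $H_i(0)=0$. For holomorphic forms, $\alpha\equiv0$ means that $\alpha$ vanishes on the fields $Y_l$. These generate an involutive module, so $\alpha\equiv0$ still implies $d\alpha\equiv0$.

Let $K^\bbC=K_0$ outside $\Sigma$, where $K_0$ is a subbundle of rank $p-k$ and $\Sigma$ has codimension at least $2$. After renumbering and shrinking $U$, the first $k$ basis vectors $e_1,\dots,e_k$ span a complement of $K_0$. This has two consequences. First, for $i>k$ there is a holomorphic section $e_i-\sum_{j\leq k}c_{ij}e_j$ of $K_0$, and $dH_i\equiv\sum_{j\leq k}c_{ij}dH_j$ on $U$ by continuity. Hence
$$\beta\equiv\sum_{i\leq k}g_i\,dH_i,\qquad g_i\in\cO(U).$$
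Second, near each point of $U\setminus\Sigma$ there are holomorphic combinations $V_1,\dots,V_k$ of the $Y_l$ with $V_iH_j=\delta_{ij}$ for $i,j\leq k$. In the rest of the proof, $i$ and $j$ run from $1$ to $k$.

{\it Division.} Suppose that $\sum f_i\,dH_i$ is leafwise closed, with $f_i\in\cO(U)$. Then $\sum df_i\wedge dH_i\equiv0$. At each point outside $\Sigma$, Cartan's lemma gives unique coefficients $f_{ij}=f_{ji}$ with $df_i\equiv\sum_jf_{ij}dH_j$. Locally $f_{ij}=V_jf_i$, so the $f_{ij}$ are holomorphic on $U\setminus\Sigma$. They extend to $U$ because $\Sigma$ has codimension at least $2$. The forms $\sum_jf_{ij}dH_j\equiv df_i$ are again leafwise closed, so the step can be repeated.

Starting from the $g_i$, we obtain functions $g_{i_1\dots i_m}\in\cO(U)$. They are symmetric in the last two indices by construction, and in the first $m-1$ by induction. We can therefore label them by multi-indices $J\in\bbZ_{\geq0}^k\setminus\{0\}$, with $g_{e_i}=g_i$, and
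\begin{equation}\label{eqn:recursion}
dg_J\equiv\sum_jg_{J+e_j}\,dH_j .
\end{equation}

{\it Estimates.} Near a point outside $\Sigma$, the function $g_J$ is obtained by applying $|J|-1$ of the fields $V_j$ to one of the $g_i$. Apply Cauchy's inequality at each step, reducing the radius by a fixed multiple of $1/|J|$ each time. This gives
\begin{equation}\label{eqn:estimate}
|g_J|\leq C^{|J|}\,|J|!
\end{equation}
on a smaller neighborhood, with $C$ independent of $J$. So \eqref{eqn:estimate} holds on every compact subset of $U\setminus\Sigma$, with a constant depending on the subset.

Choose linear coordinates $(\zeta_1,\zeta')$ such that the $\zeta_1$-axis is not contained in $\Sigma$. For suitable small $\varepsilon,\delta>0$, the compact set $\{|\zeta_1|=\varepsilon,\ |\zeta'|\leq\delta\}$ does not meet $\Sigma$. By the maximum principle, \eqref{eqn:estimate} holds on the neighborhood $\{|\zeta_1|\leq\varepsilon,\ |\zeta'|\leq\delta\}$ of $0$.

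{\it The action.} Put $H=(H_1,\dots,H_k)$ and
\begin{equation}\label{eqn:series}
A=-\sum_{J\neq0}\frac{g_J\,(-H)^J}{J!} .
\end{equation}
By \eqref{eqn:estimate}, the terms with $|J|=m$ are bounded in total by $(C\sum|H_i|)^m$. Since $H(0)=0$, the series converges uniformly near $0$. By \eqref{eqn:recursion},
$$dA\equiv\sum_j\Big(\sum_J\frac{g_{J+e_j}(-H)^J}{J!}-\sum_{J\neq0}\frac{g_{J+e_j}(-H)^J}{J!}\Big)dH_j=\sum_jg_j\,dH_j\equiv\beta .$$
On the real points, $\mathrm{Re}\,A$ is the required function.
\end{proof}

For instance, take the Poisson structure $\Pi$ of Example \ref{ex:main}, for which $\cH(\Pi)\neq0$, and let $p=1$. With $H=t$, both (I) and (II) fail, but $K^\bbC$ jumps only on $\{x=y=0\}$, so the theorem applies. With $H=y$, as in the example, it jumps on the hypersurface $\{x=0\}$.

\subsection{Optimality}

Let $P(\lambda)$ be a germ at $0\in\bbR^e$ of a matrix with $p$ columns. We say that a system has {\bf kernel type} $P$ at $N$ if $K=\ker P(\lambda)$, where $\lambda$ is a germ of submersion from the space of tori, based at $N$, to $(\bbR^e,0)$. In the analytic case, we say that it has {\bf complex kernel type} $P$ if the same equality holds for $K^\bbC$.

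\begin{thm}[Optimal form of (I)]\label{thm:optimalI}
i) Let $P$ be smooth. All smooth systems of kernel type $P$ have a Hamiltonian Liouville action if and only if $P$ has constant rank near $0$.

ii) Let $P$ be analytic. All analytic systems of complex kernel type $P$ have a Hamiltonian Liouville action if and only if the complex kernel of $P$ is regular up to codimension two. If it is not, one of these systems does not even have smooth action variables.
\end{thm}

\begin{proof}
Sufficiency follows from Remark \ref{rem:old} and Theorem \ref{thm:analytic}. For necessity we use the following construction.

Take a space with coordinates $\lambda$, $h=(h_1,\dots,h_p)$ and possibly others. Suppose that we are given commuting vector fields $W_l$ on it with $W_l\lambda=0$, such that the matrix $(W_lh_i)$ is $P(\lambda)$, possibly with some zero rows added. Suppose that $\beta=\sum g_idh_i$ satisfies $g_i(0)=0$ and $d\beta(W_l,W_{l'})=0$. Add variables $t_l$ and put $\Pi=\sum W_l\wedge\partial_{t_l}$. This is a Poisson structure. Its Hamiltonian vector fields are combinations of the $W_l$, which occur among them, and of the $\partial_{t_l}$. So $\beta$ is leafwise closed. Apply Proposition \ref{prop:construction} with
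$$H_i=h_i,\qquad\beta_1=dh_1+\beta,\qquad\beta_i=dh_i\quad(i>1).$$
The resulting system has kernel type $P$, and complex kernel type $P$ if the data are analytic. If its Liouville action is Hamiltonian, then setting $t=0$ gives a smooth germ $A$ with
\begin{equation}\label{eqn:W}
W_lA=\beta(W_l)\quad\text{for all }l .
\end{equation}
We may replace $P$ by $PT$ for any invertible matrix $T(\lambda)$. Indeed, $\lambda$ is constant on the leaves, so this is undone by using the Hamiltonians $H_i=\sum_j(T^{-1})_{ji}h_j$.

We will apply the construction twice with the following data. Suppose that $P\xi=f\zeta$, where $f$ is a function of $\lambda$ and $\xi,\zeta$ are vector functions of $\lambda$. With one more variable $y$, put
\begin{equation}\label{eqn:data}
\ell=\sum\xi_ih_i,\qquad W_l=\sum_iP_{li}\partial_{h_i}+\zeta_l\,\ell\,y\,\partial_y,\qquad\beta=y\sum\xi_i\,dh_i .
\end{equation}
Since $W_l\ell=f\zeta_l$, the $W_l$ commute. Also $\beta(W_l)=yf\zeta_l$, and $W_{l'}(yf\zeta_l)$ is symmetric in $l,l'$, so $d\beta(W_l,W_{l'})=0$. If $A$ solves \eqref{eqn:W}, then $\alpha=\partial_yA|_{y=0}$ satisfies
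\begin{equation}\label{eqn:alpha}
P\,\nabla_h\alpha+\ell\,\alpha\,\zeta=f\zeta .
\end{equation}

{\it Proof of i).} Suppose that the rank of $P$ is not constant near $0$. Row and column operations bring $P$ to the form $\mathrm{diag}(1_r,Q)$, where $Q(0)=0$ and the germ $Q$ is nonzero. Let $f$ be the sum of the squares of the entries of $Q$. Replace $P$ by $\mathrm{diag}(1_r,fQ)$, which has the same kernel.

Choose $\lambda_\nu\to0$ with $Q(\lambda_\nu)\neq0$. After passing to a subsequence, an entry of largest modulus of $Q(\lambda_\nu)$ lies in a fixed row $l$ and a fixed column $i$, numbered as in $P$. Use \eqref{eqn:data} with $\xi=e_i$ and with $\zeta$ the $i$-th column of $\mathrm{diag}(1_r,Q)$. Divide the $l$-th equation of \eqref{eqn:alpha} at $\lambda_\nu$ by $\zeta_l(\lambda_\nu)$. It becomes
$$f(\lambda_\nu)\,v_\nu\cdot\nabla_h\alpha+h_i\alpha=f(\lambda_\nu),$$
where the vectors $v_\nu$ are bounded and have $i$-th component $1$. Hence $\varphi(\tau)=\alpha(\lambda_\nu,\tau v_\nu)$ satisfies $f(\lambda_\nu)\varphi'+\tau\varphi=f(\lambda_\nu)$. This gives $\varphi'(0)=1$ and $\varphi'''(0)=-2/f(\lambda_\nu)$. The last quantity is unbounded, which contradicts the smoothness of $\alpha$.

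{\it Proof of ii).} Suppose that the complex kernel of $P$ is not regular up to codimension two. Let $\cO=\bbR\{\lambda\}$ and $\cR=\{\xi\in\cO^p\mid P\xi=0\}$. Recall that $\bbR[[\lambda]]$ is faithfully flat over $\cO$. So a system of linear equations over $\cO$ which has a formal solution has a solution in $\cO$. There are two cases.

{\it Case 1: $\cR$ is not a direct summand of $\cO^p$.} Let $\xi^1,\dots,\xi^r$ generate $\cR$. With additional variables $x_1,\dots,x_p$, take the commuting vector fields
$$\sum_iP_{li}\,\partial_{h_i}\quad\text{and}\quad\sum_i\xi^j_i\,\partial_{x_i},\qquad\text{with}\quad\beta=\sum_ix_i\,dh_i .$$
The form $d\beta$ vanishes on them because $P\xi^j=0$. Equations \eqref{eqn:W} read $P\nabla_hA=Px$ and $\xi^j\cdot\nabla_xA=0$. The matrix $G(\lambda)=(\partial_{h_i}\partial_{x_{i'}}A)|_{h=x=0}$ therefore satisfies $PG=P$ and $G\xi^j=0$. Its Taylor series is a formal solution of these linear equations, so there is a solution $G$ with entries in $\cO$. Then $1-G$ is a projection of $\cO^p$ onto $\cR$, a contradiction.

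{\it Case 2: $\cR$ is a direct summand.} We may assume that $P=(P_1,0)$, where $P_1$ has $k$ columns and generic rank $k$. The $k\times k$ minors of $P_1$ must vanish on a complex hypersurface through $0$, since otherwise the kernel would be regular up to codimension two. They generate an ideal of height one in the factorial ring $\cO$, so they have a common prime factor $f$. Thus $P_1$ is not injective over the domain $\cO/(f)$. We get $\xi\in\cO^k\times\{0\}$, not divisible by $f$, with $P\xi=f\zeta$.

Use \eqref{eqn:data}. Multiply \eqref{eqn:alpha} by $f$ and pass to Taylor series. Since $P_1$ is injective on formal series,
$$f\,\partial_{h_i}\alpha+(\ell\alpha-f)\,\xi_i=0\qquad(i\leq k).$$
Set $h_{k+1}=\dots=h_p=0$, and let $\alpha_m$ be the part of $\alpha$ of degree $m$ in $h$. The terms of degree $0$ give $\alpha_1=\ell$. The terms of degree $2$ then give $f\,\partial_{h_i}\alpha_3=-\ell^2\xi_i$. So $f$ divides $\xi_i^3$ formally, and hence in $\cO$. As $f$ is prime, it divides every $\xi_i$, a contradiction.
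\end{proof}

\subsection{The size of the jump locus}

The {\bf jump locus} of a holomorphic matrix is the set where its rank is smaller than its generic rank. For the matrix $(Y_lH_i)$, it is the complex set on which (I) fails. The following lemma is a form of a theorem of Faltings \cite{Faltings}, see also \cite{EHU}. We give a proof, based on Tango's idea \cite{Tango} of intersecting two special Schubert varieties.

\begin{lem}\label{lem:jump}
Let $P$ be a holomorphic germ at $0\in\bbC^n$ of a matrix with $p$ columns. If its jump locus $\Sigma$ has codimension greater than $p$, then $\ker P$ is regular up to codimension two.
\end{lem}

\begin{proof}
Let $d=p-k$ be the generic dimension of $\ker P$. Let $\Gamma$ be the closure of the graph of the map $z\mapsto\ker P(z)$ from the complement of $\Sigma$ to the Grassmannian of $d$-planes. It is an analytic set of pure dimension $n$. Let $F$ be its fiber over $0$. If $F$ is finite, the map is bounded in an affine chart near $0$. It then extends holomorphically, and we are done.

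Suppose that $F$ is infinite. The algebraic cones
$$E=\bigcup_{L\in F}L\subset\bbC^p,\qquad E'=\bigcup_{L\in F}L^\perp\subset(\bbC^p)^*$$
then have dimensions $d+i$ and $k+j$, with $1\leq i\leq k$ and $1\leq j\leq d$. Take general subspaces $V\subset\bbC^p$ and $V'\subset(\bbC^p)^*$ of dimensions $k-i+1$ and $d-j+1$. The Schubert varieties
$$\Omega=\{L\mid L\cap V\neq0\},\qquad\Omega'=\{L\mid L^\perp\cap V'\neq0\}$$
have codimensions $i$ and $j$. Both meet $F$, because $V$ meets $E$ and $V'$ meets $E'$ outside the origin.

The preimage of $\Omega$ in $\Gamma$ has dimension at least $n-i$ at each of its points. By general position, its part over $\Sigma$ has dimension at most $n-1-i$. So it projects to an analytic set of dimension at least $n-i$ at $0$. Likewise $\Omega'$ gives a set of dimension at least $n-j$ at $0$. These two sets intersect in dimension at least $n-p>\dim\Sigma$. Hence there are points $z\notin\Sigma$ arbitrarily close to $0$ with $\ker P(z)\in\Omega\cap\Omega'$. A limit $L\in F$ of these kernels provides nonzero vectors $v\in E\cap V$ and $v'\in E'\cap V'$ with $\langle v',v\rangle=0$.

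However, $\dim E+\dim E'>p$, so components of $E$ and $E'$ of top dimension cannot annihilate each other. The set $\{\langle v',v\rangle=0\}$ in $\bbP E\times\bbP E'$ therefore has dimension smaller than $\dim\bbP E+\dim\bbP E'$. This number is the codimension of $\bbP V\times\bbP V'$ in $\bbP^{p-1}\times\bbP^{p-1}$. For general $V$ and $V'$ the two sets are thus disjoint, a contradiction.
\end{proof}

\begin{cor}[Sharp codimension bounds]\label{cor:codim}
Consider an analytic integrable Hamiltonian system with a Liouville torus $N$ of dimension $p$. Let $\Sigma$ be the jump locus of $K^\bbC$ at a point of $N$. The system has analytic action variables near $N$ in each of the following cases:

i) $\Sigma$ has codimension at least $p+1$;

ii) $K$ is generically zero, and $\Sigma$ has codimension at least $2$.

For every $p\geq1$, neither bound can be lowered.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:analytic}, using Lemma \ref{lem:jump} in case i) and the zero subbundle in case ii). For sharpness, apply Theorem \ref{thm:optimalI} ii) to the row matrix $P=(\lambda_1,\dots,\lambda_p)$ and to $P=\lambda_1\cdot1_p$. Their jump loci have codimensions $p$ and $1$. The first kernel is a field of hyperplanes with no limit at $0$ if $p\geq2$, and it jumps on a hypersurface if $p=1$. The second kernel is generically zero and jumps on a hypersurface. So neither is regular up to codimension two.
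\end{proof}

\subsection{Final remarks}

Theorems \ref{thm:optimalII} and \ref{thm:optimalI} describe all hypotheses on the transverse Poisson structure alone, or on the kernel field alone, which guarantee action variables. A particular system may have action variables without satisfying either of them, and Theorem \ref{thm:obstruction} is then the exact criterion. We have not computed $\cH(\Pi)$ for a general $\Pi$. We have also assumed throughout that the system is regular at $N$, and we do not treat singular level sets.

\end{document}
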